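\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\hscal}{\widehat{\mathrm{Scal}}{}}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The hyperbolic small mass theorem]
{A short proof of the small mass theorem for asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
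Dahl, Gicquaud, and Sakovich proved that an asymptotically hyperbolic
manifold of small mass, which is conformally hyperbolic outside a fixed ball
and on which the positive mass theorem holds, has conformal factor close to
one. We give a short proof of their theorem. The positive mass theorem is
applied to all components of the mass functional, so that a limit of ends
with mass tending to zero has $n+1$ independent static potentials and is
therefore Einstein. The only equation we have to solve is the linear equation
$-\Delta w+nw=F$.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Wang \cite{Wang} and Chru\'sciel and Herzlich \cite{CH} associate to an
$n$-dimensional asymptotically hyperbolic manifold a vector in
$(n+1)$-dimensional Minkowski space. For complete spin manifolds with scalar
curvature at least $-n(n-1)$ they prove that this vector is future timelike
or zero, and that it is zero only for hyperbolic space. Its length is called
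the mass. For positive mass theorems without the spin condition see
\cite{CD,HKLZ}, and for the corresponding rigidity statement see \cite{HJM}.

One then wants to know what can be said when the mass is merely small. In the
asymptotically Euclidean setting, Lee \cite{Lee} showed that a harmonically
flat end of small mass is nearly flat, by developing the variational argument
of Schoen and Yau \cite{SY}. The hyperbolic counterpart is due to Dahl,
Gicquaud, and Sakovich \cite[Theorem~A]{DGS}. It concerns metrics which
outside a ball of fixed radius have scalar curvature $-n(n-1)$ and the form
$U^{4/(n-2)}b$, where $b$ is the hyperbolic metric. The conclusion is that
$e^{nr}(U-1)$ tends to zero with the mass, uniformly outside any larger ball.
The positive mass theorem on the underlying manifold is a hypothesis, and no
control of the metric inside the ball is assumed.

The proof in \cite{DGS} has three main steps. The metric is first replaced by
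one of constant scalar curvature, with an estimate for the change in $U$. It
is then deformed through a family of solutions to the Yamabe equation, along
which the mass is shown to have uniformly bounded second derivative. This
yields one static potential on a limiting end. Finally, conformally flat
static ends are classified, and the limit is identified with an
anti-de~Sitter-Schwarzschild metric. A shorter argument for spin manifolds is
also given there. We are not aware of another proof of the general case.

Here we prove the same statement, Theorem~\ref{thmMain} below, without the
reduction, the Yamabe family, or the classification. Two observations make
this possible. First, the positive mass theorem asks only for an
\emph{inequality} on the scalar curvature. By convexity, this inequality can
be restored after a perturbation with a conformal factor that solves a linear
equation. The mass functional then depends affinely on the size of the
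perturbation, and the original metric need not have constant scalar
curvature. Second, in balanced coordinates \emph{every} component of the mass
functional is small. The limiting end therefore has $n+1$ independent static
potentials, and a pointwise argument shows that it is Einstein. The a priori
estimates for $U$ come from two elementary barriers.

Several of the ideas have earlier sources. We keep from \cite{Lee,DGS} the
plan of perturbing the end and invoking the positive mass theorem, and from
\cite{DGS} the passage to a limit and the use of Green's formula with a
solution of $\Delta V=nV$ to compute the change of mass. A linear equation of
the kind we use appears in the work of Bonini and Qing \cite{BQ} on manifolds
with corners. The principle that minimizers of mass are static goes back to
Bartnik and Corvino, see \cite{Corvino}. Huang, Jang, and Martin
\cite{HJM,HJ} proved, by means of surjectivity theorems for the linearized
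scalar curvature, that an exact minimizer of one component of the mass
functional has a static potential with the corresponding asymptotics.
Lemma~\ref{lmAlmostStatic} is an approximate version of this, uniform over
the class of manifolds considered. That many static potentials force constant
curvature is known, see He, Petersen, and Wylie \cite{HPW} and, for a sharper
local result, Sheng and Yi \cite{ShengYi}. We include the few lines that we
need. Apart from the existence of the mass functional, the proof relies only
on the maximum principle, basic linear elliptic theory \cite{GT}, and
standard curvature formulas \cite{Besse}.

Section~\ref{secPrelim} fixes the notation. In Section~\ref{secMain} we state
the theorem, establish the a priori estimates, deduce the theorem from three
lemmas, and then prove these lemmas.

\section{Preliminaries}
\label{secPrelim}

Throughout, $n\ge3$ and $\kappa=\frac4{n-2}$. Manifolds are connected and
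without boundary, and metrics are smooth. We abbreviate
$\hscal^g=\scal^g+n(n-1)$.

\subsection{The mass functional}

Write the metric of $\bH^n$ as $b=dr^2+\sinh^2r\,\sigma$, with $\sigma$ the
round metric on $S^{n-1}$, and let $B_R=\{r<R\}$ and $S_R=\{r=R\}$. Let $\cN$
be the space of functions
\[
W=a_0\cosh r+\sum_{i=1}^n a_ix^i\sinh r,
\]
where the $a_i$ are real constants and $x^i$ are the Cartesian coordinates on
$S^{n-1}$. These functions satisfy $\Delta^bW=nW$ and $|W|+|dW|_b=O(e^r)$,
and only the zero function is bounded at infinity. The open cone
$\cN^+\subset\cN$ is defined by $a_0>(a_1^2+\dots+a_n^2)^{1/2}$.

A metric $g$ on $M$ is \emph{asymptotically hyperbolic} with respect to a
diffeomorphism $\Phi:M\setminus K\to\bH^n\setminus\overline B_R$, where $K$
is compact, if $\Phi_*g$ is uniformly equivalent to $b$ and $e=\Phi_*g-b$
satisfies
\begin{equation}\label{eqAH}
\int_{\bH^n\setminus\overline B_R}
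\left(|e|^2+|\nabla^be|^2+|\hscal^g|\right)\cosh r\,d\mu^b<\infty .
\end{equation}
By \cite[Proposition~2.2]{CH}, the limit
\[
H^g_\Phi(W)=\lim_{r\to\infty}\int_{S_r}
\left(W(\divg^be-d\tr^be)+(\tr^be)\,dW-e(\nabla^bW,\cdot)\right)
(\partial_r)\,d\mu^b
\]
then exists for all $W\in\cN$. This is the \emph{mass functional}.

We say that \emph{the positive mass theorem holds on $M$} if, for every
complete asymptotically hyperbolic metric $g$ on $M$ with $\hscal^g\ge0$, the
functional $H^g_\Phi$ is either positive on $\cN^+$ or zero. The \emph{mass}
of such a metric is
\[
m^g=\frac1{2(n-1)\omega_{n-1}}
\inf\left\{H^g_\Phi(W)\;\middle|\;
W\in\cN^+,\ a_0^2-a_1^2-\dots-a_n^2=1\right\},
\]
where $\omega_{n-1}$ is the volume of $\sigma$. The chart $\Phi$ is
\emph{balanced} if $W=\cosh r$ attains the infimum. If $W\in\cN^+$, then also
$2a_0\cosh r-W\in\cN^+$. In a balanced chart we therefore have
\begin{equation}\label{eqAllSmall}
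0\le H^g_\Phi(W)\le2a_0H^g_\Phi(\cosh r)=4(n-1)\omega_{n-1}a_0\,m^g
\qquad\text{for }W\in\cN^+.
\end{equation}

\subsection{Conformal changes}

For any metric $\gamma$ and any positive function $\phi$, the transformation
law of the scalar curvature can be written as
\begin{equation}\label{eqConformal}
\phi^{\kappa+1}\,\hscal^{\phi^\kappa\gamma}
=(n-1)\kappa\,(-\Delta^\gamma+n)(\phi-1)+\phi\,\hscal^\gamma+n(n-1)\,q(\phi),
\end{equation}
where $q(\phi)=\phi^{\kappa+1}-1-(\kappa+1)(\phi-1)$. Convexity gives
$q\ge0$, and $q(\phi)=O(|\phi-1|^2)$ as $\phi\to1$.

For $g=U^\kappa b=u^{-2}b$, the condition $\hscal^g=0$ is equivalent to
either of the equations
\begin{equation}\label{eqYamabe}
\Delta^bU=\frac n\kappa\left(U^{\kappa+1}-U\right),
\qquad
2u\,\Delta^bu=n\left(u^2+|du|_b^2-1\right).
\end{equation}
Finally, if $e=fb$ near infinity, the mass functional reduces to
\begin{equation}\label{eqMassConformal}
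H^g_\Phi(W)=(n-1)\lim_{r\to\infty}\int_{S_r}
\left(f\,\partial_rW-W\partial_rf\right)d\mu^b .
\end{equation}

\section{Conformally hyperbolic ends with small mass}
\label{secMain}

We fix $R_0>0$, put $\Omega=\bH^n\setminus\overline B_{R_0}$, and work with
the class of manifolds introduced in \cite{DGS}.

\begin{definition}
A tuple $(M,g,\Phi,U)$ belongs to $\cA=\cA(R_0)$ if
\begin{itemize}
\item the positive mass theorem holds on $M$;
\item $g$ is a complete metric on $M$, asymptotically hyperbolic with respect
to a balanced chart $\Phi:M\setminus K\to\Omega$;
\item $\hscal^g\ge0$ everywhere, with equality on $M\setminus K$;
\item $\Phi_*g=U^\kappa b$, where $U>0$ and $U\to1$ at infinity.
\end{itemize}
\end{definition}

\begin{maintheorem}[Dahl, Gicquaud, Sakovich]\label{thmMain}
For all $R_1>R_0$ and $\epsilon>0$ there is $\delta>0$ such that every
$(M,g,\Phi,U)\in\cA$ with $m^g<\delta$ satisfies
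\[
|U-1|\le\epsilon e^{-nr}\qquad\text{on }\bH^n\setminus B_{R_1}.
\]
\end{maintheorem}

We identify $M\setminus K$ with $\Omega$ through $\Phi$. Constants denoted by
$C$ may depend on $n$, $R_0$, and the other data fixed in a statement, but
never on the element of $\cA$. The symbols $O$ and $o$ refer to $r\to\infty$
and are not required to be uniform.

\subsection{A priori estimates}

\begin{lemma}\label{lmApriori}
Fix $R>R_0$ and $k\ge0$. For every element of $\cA$ we have, on
$\bH^n\setminus B_R$,
\begin{gather}
C^{-1}\le U\le C,\qquad|\nabla^{(k)}(U-1)|_b\le Ce^{-nr},\label{eqBounds}\\
|U-1|\le Ce^{-nr}\max_{S_R}|U-1|.\label{eqDecay}
\end{gather}
\end{lemma}

\begin{proof}
All derivatives in this proof are taken with respect to $b$. Let
$u=U^{-\kappa/2}$ and $\psi=1-e^{R_0-r}$. On $\Omega$ we have
\[
0<\psi<1,\qquad|d\psi|=1-\psi,\qquad
\Delta\psi=(1-\psi)\left((n-1)\coth r-1\right)>0 .
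\]
We claim that $U\ge\psi$ and $u\ge\psi$. Since $\psi$ tends to $0$ at
$S_{R_0}$ and to $1$ at infinity, one of $\psi-U$ and $\psi-u$ would
otherwise attain a positive maximum in $\Omega$. At a positive maximum of
$\psi-U$ we have $\Delta U>0$ and $U<1$. At a positive maximum of $\psi-u$ we
have $\Delta u>0$ and $u^2+|du|^2<\psi^2+(1-\psi)^2<1$. Both contradict
\eqref{eqYamabe}. Thus $\psi\le U\le\psi^{-2/\kappa}$, which is the first
estimate in \eqref{eqBounds}.

From \eqref{eqYamabe} and $q\ge0$ we get
\[
\Delta(U-1)\ge n(U-1),\qquad\Delta(u^2-1)\ge n(u^2-1),
\]
while $\beta=(\cosh r)^{-n}$ satisfies
$\Delta\beta=n\beta-n(n+1)(\cosh r)^{-n-2}\le n\beta$. By the maximum
principle, the non-negative function $D=\max\{U-1,u^2-1\}$ therefore
satisfies
\[
D\le\left(\frac{\cosh R}{\cosh r}\right)^n\max_{S_R}D
\qquad\text{for }r\ge R.
\]
As $u^2=U^{-\kappa}$ and $C^{-1}\le U\le C$, we have
$C^{-1}|U-1|\le D\le C|U-1|$. This proves \eqref{eqDecay}, and the case $k=0$
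of \eqref{eqBounds}, for every $R>R_0$. The right-hand side of the equation
for $U$ is a smooth function of $U$ vanishing at $U=1$, so interior elliptic
estimates on balls of a fixed small radius give \eqref{eqBounds} for all $k$.
\end{proof}

\subsection{Strategy of the proof of Theorem \ref{thmMain}}

The theorem is a consequence of three lemmas, whose proofs are given in the
next subsection. The first attaches a function on $M$ to each element of
$\cN$.

\begin{lemma}\label{lmPotential}
Fix $W\in\cN$. For every element of $\cA$ there is a smooth function $V$ on
$M$ such that $\Delta^gV=nV$, $|V-W|\le C$ on $\Omega$, and
$|d(V-W)|_b=O(1)$.
\end{lemma}

A solution of
\begin{equation}\label{eqStatic}
\hess^gV=V(\ric^g+ng)
\end{equation}
is called a static potential. The second lemma says that, if the mass is
small, the function $V$ is close to being one in the sense of distributions
on $\Omega$.

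\begin{lemma}\label{lmAlmostStatic}
Fix $W\in\cN^+$ and a smooth symmetric $2$-tensor $h$ with compact support in
$\Omega$. For every element of $\cA$ with $m^g\le1$, the function $V$ of
Lemma~\ref{lmPotential} satisfies
\[
\left|\int_\Omega\left\langle\hess^gV-V(\ric^g+ng),h\right\rangle_g
d\mu^g\right|\le C\sqrt{m^g}.
\]
\end{lemma}

The third lemma identifies the limit.

\begin{lemma}\label{lmRigidity}
Let $g=U^\kappa b$ on $\Omega$, where $U$ is smooth and positive and
$|\nabla^{(k)}(U-1)|_b=O(e^{-nr})$ for $k\le2$. If \eqref{eqStatic} has $n+1$
linearly independent solutions on $\Omega$, then $U\equiv1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Suppose that the theorem is false. By \eqref{eqDecay} there is then a
sequence $(M_j,g_j,\Phi_j,U_j)$ in $\cA$ such that $m^{g_j}\to0$ while
$\max_{S_{R_1}}|U_j-1|$ stays bounded away from zero. Choose a basis
$W_0,\dots,W_n$ of $\cN$ inside the open cone $\cN^+$, and let $V_{i,j}$ be
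the function on $M_j$ that Lemma~\ref{lmPotential} attaches to $W_i$.

By \eqref{eqBounds}, the bound $|V_{i,j}-W_i|\le C$, and interior estimates
for the equations $\Delta^{g_j}V_{i,j}=nV_{i,j}$, we can pass to a
subsequence such that $U_j\to U$ and $V_{i,j}\to V_i$ smoothly on compact
subsets of $\Omega$. The limit $U$ satisfies \eqref{eqBounds}. The functions
$V_0,\dots,V_n$ are linearly independent, because $V_i-W_i$ is bounded and
the non-zero elements of $\cN$ are not. Letting $j\to\infty$ in
Lemma~\ref{lmAlmostStatic}, for each fixed $h$, shows that every $V_i$ solves
\eqref{eqStatic} for the metric $U^\kappa b$. Lemma~\ref{lmRigidity} now
gives $U\equiv1$. Hence $U_j\to1$ uniformly on $S_{R_1}$, a contradiction.
\end{proof}

\subsection{Proof of the lemmas}

We begin with the linear equation. The estimate for $\sup|w|$ below is all
that we need to know about the region $K$, where the metric is not
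controlled. Set $\tau=n-\frac12$.

\begin{lemma}\label{lmLinear}
For every element of $\cA$ and every bounded smooth function $F$ on $M$, the
equation $(-\Delta^g+n)w=F$ has a smooth solution with
$\sup_M|w|\le\frac1n\sup_M|F|$ and $|dw|_b=O(1)$. If $F$ has compact support,
this solution satisfies $|w|+|dw|_b=O(e^{-\tau r})$.
\end{lemma}

\begin{proof}
Let $w_j$ solve the equation on the compact domain $K\cup\{r\le j\}$ with
zero boundary values. The maximum principle gives $|w_j|\le\frac1n\sup|F|$,
so a subsequence converges locally smoothly to a solution $w$ with the same
bound. By \eqref{eqBounds},
\[
\Delta^ge^{-\tau r}=\left(\tau^2-(n-1)\tau+o(1)\right)e^{-\tau r}
=\left(\tfrac\tau2+o(1)\right)e^{-\tau r}.
\]
Hence, if $F$ has compact support, there is $R$ such that $F=0$ and
$(-\Delta^g+n)e^{-\tau r}\ge0$ for $r\ge R$. The maximum principle on
$\{R\le r\le j\}$ then gives $|w_j|\le\frac1ne^{\tau(R-r)}\sup|F|$, and so
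$w=O(e^{-\tau r})$. In both cases the bound on $dw$ follows from interior
gradient estimates on unit balls.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmPotential}]
Fix a smooth function $\zeta$ of $r$ which is $0$ for $r\le R_0+1$ and $1$
for $r\ge R_0+2$, and extend $\zeta W$ by zero to $M$. On $\Omega$ we have
\[
(\Delta^g-n)W=n(U^{-\kappa}-1)W+2U^{-\kappa-1}\langle dU,dW\rangle_b ,
\]
so by \eqref{eqBounds} the function $F=(\Delta^g-n)(\zeta W)$ satisfies
$|F|\le C$ on $M$. Take $V=\zeta W+w$, with $w$ given by
Lemma~\ref{lmLinear}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmAlmostStatic}]
Let $g_s=g+sh$. The first variation of the scalar curvature
\cite[Theorem~1.174]{Besse} is
\[
Lh=\frac{d}{ds}\Big|_{s=0}\scal^{g_s}
=\divg^g\divg^gh-\Delta^g\tr^gh-\langle\ric^g,h\rangle_g .
\]
Integrating by parts and using $\Delta^gV=nV$, we see that the integral to be
estimated is $I=\int_MV\,Lh\,d\mu^g$.

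Fix a smooth compactly supported function $\chi:\Omega\to[0,1]$ with $\chi=1$
on $\supp h$. Given $t\in(0,1]$, let $w$ be the solution of
\begin{equation}\label{eqW}
(n-1)\kappa\,(-\Delta^g+n)w=t\chi-Lh
\end{equation}
provided by Lemma~\ref{lmLinear}. By \eqref{eqBounds}, the right-hand side is
bounded in $C^1$ by a constant $C$. Hence $|w|\le C$ on $M$, and by interior
Schauder estimates $w$ is bounded in $C^2$ by a constant $C$ on $\supp h$.
Here and below the constants do not depend on $t$. There is thus $s_0>0$,
independent of $t$ and of the element of $\cA$, such that $g_s\ge\frac12g$
and $1+sw\ge\frac12$ for $0<s\le s_0$. For these $s$,
\[
\lambda=\phi^\kappa g_s,\qquad\text{where }\phi=1+sw,
\]
is a complete metric on $M$.

We first examine the scalar curvature of $\lambda$. Outside $\supp h$,
equations \eqref{eqConformal} and \eqref{eqW} give
\begin{equation}\label{eqOutside}
\phi^{\kappa+1}\,\hscal^\lambda=st\chi+\phi\,\hscal^g+n(n-1)\,q(\phi)\ge0 .
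\end{equation}
On $\supp h$ we have $\hscal^g=0$, so \eqref{eqBounds} and the bounds on $w$
give
\[
|\phi\,\hscal^{g_s}-sLh|\le Cs^2,\qquad|\Delta^{g_s}w-\Delta^gw|\le Cs .
\]
Since $q\ge0$, equations \eqref{eqConformal} and \eqref{eqW} now yield
\[
\phi^{\kappa+1}\,\hscal^\lambda\ge s(t-Lh)+sLh-C_1s^2=s(t-C_1s)
\qquad\text{on }\supp h,
\]
with a uniform constant $C_1$ which we may take larger than $1/s_0$. We
choose $s=t/C_1$. Then $\hscal^\lambda\ge0$ on all of $M$.

Near infinity $\lambda=(U\phi)^\kappa b$, so $\lambda-b$ and its first
derivative are $O(e^{-\tau r})$. Moreover $\hscal^\lambda=O(e^{-2\tau r})$ by
\eqref{eqOutside}. Since $2\tau>n$, condition \eqref{eqAH} holds, and
$\lambda$ is asymptotically hyperbolic with respect to $\Phi$.

Next we compute the mass functional of $\lambda$. The function
$U^\kappa(\phi^\kappa-1)-\kappa sw$ and its differential are
$O(e^{-2\tau r})$, and $S_r$ has area $O(e^{(n-1)r})$. Therefore
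\eqref{eqMassConformal} gives
\[
H^\lambda_\Phi(W)-H^g_\Phi(W)
=(n-1)\kappa s\lim_{r\to\infty}\int_{S_r}
\left(w\,\partial_rW-W\partial_rw\right)d\mu^b .
\]
Replacing $W$ by $V$ changes the integral by
$O(e^{(n-1-\tau)r})=O(e^{-r/2})$. Replacing the unit normal and the area
element of $b$ by those of $g$ multiplies the integrand by
$U^2=1+O(e^{-nr})$, which changes the integral by $O(e^{-\tau r})$. Green's
formula, the equation $\Delta^gV=nV$, and \eqref{eqW} then show that
\[
\begin{split}
H^\lambda_\Phi(W)-H^g_\Phi(W)
&=(n-1)\kappa s\int_M\left(w\Delta^gV-V\Delta^gw\right)d\mu^g\\
&=s\left(t\int_M\chi V\,d\mu^g-I\right).
\end{split}
\]

By the positive mass theorem, $H^\lambda_\Phi(W)\ge0$. Using
\eqref{eqAllSmall}, the bound $|V-W|\le C$, and $s=t/C_1$, we conclude that
\[
I\le t\int_M\chi V\,d\mu^g+\frac{H^g_\Phi(W)}s
\le C\left(t+\frac{m^g}t\right).
\]
Taking $t=\sqrt{m^g}$, or letting $t\to0$ if $m^g=0$, we obtain
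$I\le C\sqrt{m^g}$. The same argument with $-h$ in place of $h$ bounds $-I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmRigidity}]
Write $Q=\ric^g+ng$ and fix $p\in\Omega$. Along any curve, \eqref{eqStatic}
is a linear system of ordinary differential equations for $(V,dV)$. As
$\Omega$ is connected, the map $V\mapsto(V(p),\nabla^gV(p))$ is injective on
the space of solutions. By the assumption on the dimension it is also
surjective. Given $X\in T_p\Omega$, we can therefore choose a solution with
$V(p)=0$ and $\nabla^gV(p)=X$. Equation \eqref{eqStatic} implies
\[
d\left(|dV|_g^2\right)=2V\,Q(\nabla^gV,\cdot).
\]
Taking the exterior derivative at $p$, we get
$g(X,\cdot)\wedge Q(X,\cdot)=0$. Thus every non-zero tangent vector is an
eigenvector of $Q$, and so $\ric^g$ is pointwise a multiple of $g$.

Put $u=U^{-\kappa/2}$, so that $g=u^{-2}b$. The traceless part of $\ric^g$
equals that of $(n-2)u^{-1}\hess^bu$, see \cite[Theorem~1.159]{Besse}. Hence
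$\hess^bu=fb$ for some function $f$. Taking the divergence gives
\[
df=d\Delta^bu+\ric^b(\nabla^bu,\cdot)=n\,df-(n-1)\,du,
\]
so $f-u$ is constant. At infinity $f\to0$ and $u\to1$, and therefore $f=u-1$.
On each radial ray we now have $\partial_r^2(u-1)=u-1$, so $u-1$ is a linear
combination of $e^r$ and $e^{-r}$. Since $u-1=O(e^{-nr})$, it vanishes
identically.
\end{proof}

\end{document}
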